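\documentclass[a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Homogeneous Einstein manifolds in dimensions 13 and 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathsf{G}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}
\renewcommand{\u}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\DeclareMathOperator{\Ric}{Ric}
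\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inttheorem}{\sc Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}
\newtheorem{intcorollary}[inttheorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We determine which compact simply connected homogeneous spaces of dimension
13 or 14, in canonical presentation, admit an invariant Einstein metric. This
continues the classification of B\"ohm and Kerr, which ends in dimension 12.
It follows that 14 is the first dimension in which existence on generic
homogeneous torus bundles over a common base depends on the bundle.
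\end{abstract}
\maketitle

\section{Introduction}

A basic problem in homogeneous geometry is to decide which spaces $\G/\H$
carry an invariant solution of the Einstein equation $\Ric(g)=\lambda g$.
Solutions with $\lambda=0$ are flat \cite{AK75}, and solutions with
$\lambda<0$ live on Euclidean spaces \cite{BL23}. For $\lambda>0$ the space is
compact, and no general answer is known. Variational methods give sufficient
conditions in terms of intermediate subgroups \cite{WZ86,BWZ04,Boh04,BK23},
and there are also obstructions \cite{WZ86,Boh05}.\smallskip

B\"ohm and Kerr \cite{BK06} solved the existence problem up to dimension 12.
They work with \emph{canonical presentations} $\G/\H$. Here $\G$ is compact,
semisimple and simply connected, $\H$ is closed and connected, and no simple
factor of $\H$ projects onto a simple factor of $\G$. Every homogeneous metric
on a compact simply connected manifold is invariant for some such
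presentation. We call $\G/\H$ \emph{Einstein} if it admits a $\G$-invariant
Einstein metric. All canonical presentations of dimension at most 11 are
Einstein, and the first exceptions occur in dimension 12. The classification
in dimensions $n\ge13$ is posed in \cite[Problem~3]{BK23}.\smallskip

The difficulty is that a single dimension contains infinite families of torus
bundles over a common base. If the simplicial complex of the base is not
contractible, all of these bundles are Einstein \cite{Boh04}. Otherwise one
would like to know whether existence, at least for generic bundles, is a
property of the family (see \cite[Problem~1]{BK23}). Krishnan, Wolff and Zarei
\cite{KWZ26} call a bundle \emph{of submersion type} if all its invariant
metrics are also invariant under the torus. They show that such bundles are
generic, and that their Einstein metrics form a precompact set. In this
article we solve the existence problem in dimensions 13 and 14, for generic
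and non-generic bundles alike.\smallskip

To state the results, consider the six spaces
\begin{equation}\label{eq:blocks}
\begin{aligned}
\CP^2&=\SU(3)/\U(2), & S^4&=\Sp(2)/\Sp(1)\Sp(1), & W^5&=\SU(3)/\SO(3),\\
Q^6&=\Sp(2)/\U(2), & Z^6&=\Sp(2)/\Sp(1)\U(1), & V^7&=\Sp(2)/\SU(2),
\end{aligned}
\end{equation}
where $\SU(2)$ is maximal in the last one. Each isotropy algebra has the form
$\su(2)\oplus\k'$. For two of these spaces $X_i=\G_i/\K_i$, we write
$P(X_1,X_2)$ for the quotient of $\G_1\times\G_2$ with isotropy algebra
$\Delta\su(2)\oplus\k_1'\oplus\k_2'$. Its dimension is
$\dim X_1+\dim X_2+3$.

\begin{inttheorem}\label{thm:13}
Exactly three canonical presentations of dimension 13 are not Einstein. They
are $P(\CP^2,Z^6)$, $P(S^4,Z^6)$, and the circle bundle
$(\SU(3)\times\SU(3))/\SU(2)$ over $P(\CP^2,W^5)$.
\end{inttheorem}

In dimension 14 the answer involves the circle bundles over
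\begin{gather*}
B_0=\SU(4)/\SO(3)\U(1)\times S^2,\qquad B_1=P(\CP^2,S^4)\times S^2,\qquad
B_2=P(\CP^2,\CP^2)\times S^2,\\
B_3=P(\CP^2,Q^6),\qquad B_4=P(\CP^2,Z^6),
\end{gather*}
where $\SO(3)\U(1)\subset\U(3)$. Such a bundle is determined by its Euler
class, a non-zero rational vector $q=(q',q_0)$ up to scale (see
Section~\ref{subsec:circle}). The entry $q_0$ belongs to the last space named
in the base, that is, to $S^2$, $Q^6$ or $Z^6$. The vector $q'$ has two entries
for $B_2$ and one entry otherwise. For $1\le i\le4$,
Definition~\ref{def:Sigma} describes a set $\Sigma_i$ of classes by an
explicit algebraic system. It satisfies
\begin{equation}\label{eq:sandwich}
\{\,|q'|\le\tfrac18|q_0|\,\}\subseteq\Sigma_i\subseteq\{\,|q'|<5|q_0|\,\}.
\end{equation}

\begin{inttheorem}\label{thm:14}
A canonical presentation of dimension 14 fails to be Einstein if and only if
it is one of the following:
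\begin{enumerate}
\item the product of $S^2$ and a 12-dimensional canonical presentation that is
not Einstein;
\item $\Sp(3)/\Sp(1)\Sp(1)\U(1)$ or $P(W^5,Z^6)$;
\item a circle bundle over $B_0$ with $q'q_0\ne0$;
\item a circle bundle over $B_i$, $1\le i\le4$, with $q\notin\Sigma_i$, other
than those with $q=(1,\pm1,0)$ over $B_2$ and $q=(1,\pm1)$ over $B_4$.
\end{enumerate}
\end{inttheorem}

The main case of Theorem~\ref{thm:13} is an infinite family over the flag
manifold $\G_2/\T^2$. The simplicial complex of this base is a tree, so
\cite{Boh04} does not apply.

\begin{inttheorem}\label{thm:G2}
The space $\G_2/\mathsf{S}^1$ is Einstein for every circle subgroup
$\mathsf{S}^1\subset\G_2$.
\end{inttheorem}

The classification also shows how far existence is a property of the family.

\begin{intcorollary}\label{cor:family}
In a family of canonically presented torus bundles of dimension $n\le13$ over
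a common base, either all members of submersion type are Einstein or none is.
Each of $B_1,\dots,B_4$ carries infinitely many 14-dimensional bundles of
submersion type that are Einstein, and infinitely many that are not.
\end{intcorollary}

Two further phenomena appear in dimension 14. The base $B_4$ is not Einstein,
although infinitely many generic circle bundles over it are. Over $B_0$, the
bundle with $q=(0,1)$ is Einstein and no nearby bundle is. Thus the Einstein
condition is not open in the Grassmannian topology of \cite{KWZ26}.\smallskip

As in \cite[Problem~3]{BK23}, we classify presentations rather than
diffeomorphism types. For example, the third space in Theorem~\ref{thm:13} is
a principal $\SU(3)$-bundle over $S^5$, hence diffeomorphic to
$\SU(3)\times S^5$. We decide existence only and do not list all Einstein
metrics. Several individual spaces below belong to classes studied before,
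notably those with two isotropy summands \cite{WZ86,DK08} and the aligned
spaces of \cite{LW25}; see also \cite{Boh05}. We claim no priority for such
isolated entries.\smallskip

The proof begins with the reduction of \cite{Boh04,BK06} to torus bundles over
products of prime spaces. The theorems of B\"ohm \cite{Boh04} and Wang--Ziller
\cite{WZ90} then leave a short list of bases. For a circle bundle, the Euler
class enters the Einstein equation only through a probability vector, which
records how the curvature of the bundle is distributed among the isotropy
summands. Bounds on this vector allow us to treat infinitely many bundles at
once, by fixed point theorems for existence and by elementary inequalities for
non-existence. One non-generic bundle is handled separately, by an explicit
approximate solution with an error bound.\smallskip

Section~\ref{sec:background} collects the curvature formulae, and
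Section~\ref{sec:list} lists the spaces. Section~\ref{sec:twostep} treats the
bases that fibre over simpler spaces, and Section~\ref{sec:special} the
non-generic bundles. Theorem~\ref{thm:G2} is proved in Section~\ref{sec:G2},
and the classification is assembled in Section~\ref{sec:proofs}.

\section{Background on invariant metrics and circle bundles}
\label{sec:background}

We write $Q_0$ for the negative of the Killing form of $\g$. Let
$\m=\m_1\oplus\dots\oplus\m_r$ be the isotropy representation of a compact
space $B=\G/\K$, and assume that the summands are irreducible and pairwise
inequivalent. Put $d_j=\dim\m_j$. Every invariant metric has the form
$\sum x_jQ_0|_{\m_j}$, and by \cite{WZ86} its scalar curvature and Ricci
eigenvalues $r_j$ satisfy
\begin{equation}\label{eq:scal}
\scal=\frac12\sum_j\frac{d_j}{x_j}-\frac14\sum_{i,j,k}[ijk]\frac{x_i}{x_jx_k},
\qquad d_jr_j=-x_j\frac{\partial\scal}{\partial x_j}.
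\end{equation}
Here $[ijk]$ denotes the usual bracket constants. With or without equivalent
summands, the invariant metrics with $\Ric(g)=g$ are the critical points of
$\scal(g)+\log\det g$.

\subsection{Circle bundles}\label{subsec:circle}
Assume that $\m$ has no trivial summand. A circle bundle $\G/\H\to\G/\K$ with
$\H$ connected is given by $\h=\ker e$, where $e$ is a rational linear form on
the centre $\z$ of $\k$, extended by zero to $\z^\perp\subset\g$. For the bases
$B_0,\dots,B_4$ we write $e=\sum q_j\chi_j$, where $\chi_j$ is the weight with
which $\z$ acts on the tangent space of $\CP^3=\SU(4)/\U(3)$, $\CP^2$, $S^2$ or
$Q^6$. For $Z^6$ we use the weight on the horizontal space of $Z^6\to S^4$.

A \emph{submersion metric} on $\G/\H$ has the form $\check g+T\theta^2$. Here
$\check g$ is an invariant metric on $B$, $T>0$, and $\theta$ is the invariant
connection, with curvature $\omega(X,Y)=-e([X,Y])$. The summands are
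$\omega$-orthogonal. On $\m_j$ the $\check g$-skew endomorphism defined by
$\omega$ has square $-s_j^2$ for some $s_j\ge0$. We put
\begin{equation}\label{eq:p}
\mu_j=\tfrac14d_js_j^2,\qquad p_j=\frac{\mu_j}{\mu_1+\dots+\mu_r}.
\end{equation}

\begin{lemma}\label{lem:circle}
There is a $T>0$ for which $\check g+T\theta^2$ has Einstein constant $1$ if
and only if the Ricci eigenvalues of $\check g$ satisfy $r_j=1+2p_j/d_j$ for
all $j$.
\end{lemma}
\begin{proof}
The codifferential of $\omega$ is an invariant 1-form on $B$, so it vanishes.
By \cite[9.36]{Bes87}, the mixed Ricci curvature is zero, the vertical
eigenvalue is $T\sum\mu_j$, and the eigenvalue on $\m_j$ is
$r_j-\frac12Ts_j^2$. Set all eigenvalues equal to $1$.
\end{proof}

Suppose that $\zeta$ spans the intersection of $\z$ with a simple ideal of
$\g$, and rotates a summand $\m_j$ of that ideal with speed $k$. Then
$s_j=|k\,e(\zeta)|/(x_jQ_0(\zeta,\zeta))$. For a Hermitian symmetric space of
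dimension $d$ and Einstein constant $U$, take $\chi(\zeta)=1$. Then
$Q_0(\zeta,\zeta)=d$ and $x=1/(2U)$, so
\begin{equation}\label{eq:muH}
\mu=q^2U^2/d .
\end{equation}
For $Z^6$ we have $Q_0(\zeta,\zeta)=12$. Let $U$ be the Einstein constant of
$S^4$ and $v$ the scalar curvature of the fibre $S^2$. Then
$(k,x)=(1,\frac1{2U})$ on the horizontal summand and $(k,x)=(2,\frac2{3v})$ on
the vertical one, so
\begin{equation}\label{eq:muZ}
\mu_{\rm hor}=q^2U^2/36,\qquad \mu_{\rm vert}=q^2v^2/32 .
\end{equation}

\subsection{Non-abelian fibres}\label{subsec:fibres}
Let $X=\G_0/\K_0$ be isotropy irreducible of dimension $d$, with $\G_0$ simple.
Let $\l$ be a simple ideal of $\k_0$ whose Killing form is $\alpha$ times that
of $\g_0$. Consider a homogeneous bundle over $X$ whose fibre $F$ is an
$m$-dimensional quotient of $\exp\l$. Suppose that the standard metrics of $X$
and $F$ have Einstein constants $\rho$ and $\rho_F$, and scale them by $x$
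and $z$.

For a $Q_0$-unit vector $Y\in\l$, the restriction of $\operatorname{ad}Y$ to
the tangent space of $X$ has squared norm $1-\alpha$. Hence the O'Neill tensor
has squared norm $f=m\alpha(1-\alpha)z/(4x^2)$. In terms of the Einstein
constant $U=\rho/x$ of $X$ and the scalar curvature $w=m\rho_F/z$ of $F$, this
reads
\begin{equation}\label{eq:kappa}
fw=\kappa U^2,\qquad \kappa=\frac{m^2\rho_F\,\alpha(1-\alpha)}{4\rho^2}.
\end{equation}
We need the following values. Here $\rho=\frac12$, except that
$\rho=\frac9{20}$ for $V^7$, and $\rho_F=\frac12$, except that
$\rho_F=\frac14$ for $\SU(2)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|c|cc}
X&\CP^2,\ S^4&W^5&Q^6&V^7&S^4&\CP^3&\CP^4\\ \hline
F&\SU(2)&\SU(2)&\SU(2)&\SU(2)&S^2&\SU(3)/\SO(3)&\SU(4)/\Sp(2)\\
\alpha&2/3&1/6&1/3&1/15&2/3&3/4&4/5\\
\kappa&1/2&5/16&1/2&14/81&4/9&75/32&2
\end{array}
\]

\section{Homogeneous torus bundles up to dimension 14}\label{sec:list}

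In this section we list the possible bases and remove those covered by general
existence theorems.

Let $\G/\H$ be a canonical presentation, and let $\K$ be the product of $\H$
with a maximal torus of its centralizer. Then $\G/\H$ is a principal torus
bundle of rank $\ell=\dim\K/\H\ge0$ over the \emph{base} $B=\G/\K$. The
centralizer of $\k$ in $\g$ is the centre $\z$ of $\k$. In particular, $\z$ is
the sum of its intersections with the simple ideals of $\g$.

Call two simple ideals of $\g$ linked if some simple ideal of $\k$ projects
non-trivially to both. The connected components of this relation split $B$
into a product of \emph{prime} factors. A prime factor with semisimple isotropy
is a direct factor of $\G/\H$.

\begin{lemma}\label{lem:primes}
Up to automorphisms of $\g$, the prime spaces of dimension at most 14 are the
entries of Table~\ref{tab:primes}, the spaces $P(X_1,X_2)$ with
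$\dim X_1+\dim X_2\le11$, and the 14-dimensional space
$(\Sp(2)\times\Sp(2))/\Delta(\Sp(1)\Sp(1))$.
\end{lemma}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{13.2cm}}
$\g$&$\k$, followed by $\dim\G/\K$ in brackets\\ \hline
$\su(2)$&$\u(1)^{\rm f}$ [2]\\
$\su(3)$&$\u(2)^{\rm f}$ [4], $\so(3)$ [5], $\t^2$ [6]\\
$\spp(2)$&$2\spp(1)$ [4], $\u(2)^{\rm f}$ [6], $\spp(1){+}\u(1)^{\rm f}$ [6],
 $\su(2)$ [7], $\t^2$ [8]\\
$\g_2$&$\su(3)$ [6], $\so(4)$ [8], two classes of $\u(2)^{\rm f}$ [10],
 two classes of $\so(3)$ [11], $\t^{2\,*}$ [12]\\
$\su(4)$&$\spp(2)$ [5], $\u(3)^{\rm f}$ [6], $2\su(2){+}\u(1)^{\rm f}$ [8],
 $\so(4)$ [9], $\su(2){+}\t^2$ [10], $\so(3){+}\so(2)\subset\so(6)$ [11],
 $\so(3){+}\u(1)^*\subset\u(3)$ [11], $\t^3$ [12], $\su(2)^*$ [12]\\
$\su(5)$&$\u(4)^{\rm f}$ [8], $\su(3){+}\u(2)^{\rm f}$ [12],
 $\spp(2){+}\u(1)^*$ [13], $\su(3){+}\t^2$ [14], $\so(5)$ [14]\\
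$\so(7)$&$\so(6)$ [6], $\g_2$ [7], $\so(5){+}\so(2)^{\rm f}$ [10],
 $\u(3)^{\rm f}$ [12], $\so(4){+}\so(3)$ [12], $\so(4){+}\so(2)$ [14],
 $\u(2){+}\so(3)^{\rm f}$ [14]\\
$\spp(3)$&$\spp(2){+}\spp(1)$ [8], $\spp(2){+}\u(1)^{\rm f}$ [10],
 $\u(3)^{\rm f}$ [12], $3\spp(1)$ [12], $\u(2){+}\spp(1)^{\rm f}$ [14],
 $2\spp(1){+}\u(1)^*$ [14]\\
$\so(8)$&$\so(7)$ [7], $\so(6){+}\so(2)^{\rm f}$ [12], $\g_2$ [14]\\
$\so(9)$&$\so(8)$ [8], $\so(7){+}\so(2)^{\rm f}$ [14]\\
$\spp(4)$&$\spp(3){+}\spp(1)$ [12], $\spp(3){+}\u(1)^{\rm f}$ [14]\\
$\su(n)$&$\u(n-1)^{\rm f}$ [$2n-2$] for $n=6,7,8$, and $\spp(3)$ [14] for $n=6$\\
$\so(n)$&$\so(n-1)$ [$n-1$] for $10\le n\le15$
\end{tabular}
\medskip
\caption{Prime spaces with $\G$ simple. The mark f denotes a flag manifold
with $b_2=1$. The five starred entries need separate treatment.}
\label{tab:primes}
\end{table}

\begin{proof}
Suppose first that $\g$ is simple. The only simple algebras with a proper
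subalgebra of codimension at most 14 are $\su(n)$ with $n\le8$, $\so(n)$ with
$n\le15$, $\spp(n)$ with $n\le4$, and $\g_2$. The algebra $\k$ is obtained from
its semisimple part by adding a maximal abelian subalgebra of the centralizer.
The semisimple subalgebras are known \cite{Dyn57}. For classical $\g$ they
correspond to the complex, real or quaternionic representations of dimension
$n$. Keeping those for which $\k$ has codimension at most 14 gives the table.

Now let $\g=\bigoplus\g_i$ have several simple ideals, and let $\k_i$ be the
projection of $\k$ to $\g_i$. It is proper because the presentation is
canonical. It contains its centralizer and has a simple ideal. So
$X_i=\G_i/\K_i$ is an entry of the table of dimension at least 4. If a simple
ideal $\l$ of $\k$ projects non-trivially to exactly $n_\l$ of the $\g_i$, then
\[
\dim\G/\K=\sum_i\dim X_i+\sum_\l(n_\l-1)\dim\l .
\]
Hence there are exactly two ideals $\g_i$, linked by one or two copies of
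$\su(2)$. With one link we have $\dim X_i\le7$, and the entries with an ideal
$\su(2)$ in this range are those in \eqref{eq:blocks}. Two links force
$X_1=X_2=S^4$.
\end{proof}

Let $\Delta_B$ be the order complex of the finite set of subalgebras strictly
between $\k$ and $\g$. We regard the empty complex as the sphere $S^{-1}$.

\begin{theorem}\label{thm:known}
The space $\G/\H$ is Einstein in each of the following cases.
\begin{enumerate}
\item The complex $\Delta_B$ is not contractible
{\rm(\cite{Boh04}, see \cite[Thm.~B]{BK23})}.
\item The base $B$ is a product of flag manifolds with $b_2=1$
{\rm\cite{WZ90}}.
\end{enumerate}
\end{theorem}

The theorem of \cite{WZ90} concerns torus bundles over products of positive
K\"ahler--Einstein manifolds whose Euler classes are linearly independent
rational combinations of the first Chern classes of the factors. This
hypothesis holds in (2), as $\G/\H$ is simply connected. The metric is built
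from the invariant K\"ahler--Einstein metrics and the invariant connection, so
it is $\G$-invariant.

\begin{proposition}\label{prop:good}
Suppose that $\dim\G/\H\le14$ and that all prime factors of $B$ are unstarred
entries of Table~\ref{tab:primes}. Then $\G/\H$ is Einstein.
\end{proposition}
\begin{proof}
For every unmarked entry the complex has non-zero reduced rational homology.
It is empty if $\k$ is maximal. It is a wedge of six circles for
$\SU(4)/\T^3$, and it has three components for $\Sp(2)/\T^2$. For the
non-maximal $\so(3)\subset\g_2$ it contains $\so(4)$ and the isolated vertex
$\su(3)$. In all other cases it consists of three points. So each unstarred
entry is Einstein, and we may assume that $\ell\ge1$ and that no prime factor
has semisimple isotropy.

If all factors are marked f, apply Theorem~\ref{thm:known}(2). Otherwise some
factor is unmarked and has dimension at least 6. The factors marked f then have
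dimension at most 7, so they are Hermitian symmetric or equal to $Z^6$. Replace
$Z^6$ by $\SU(4)/\U(3)$. The action of the enlarged group lifts to the bundle,
and its invariant metrics are $\G$-invariant.

Now the complex of each factor has non-zero reduced rational homology. The
complex of a product is homotopy equivalent to the suspension of the join of
the two complexes \cite{Boh04,BK23}. Thus $\Delta_B$ is not contractible, and
Theorem~\ref{thm:known}(1) applies.
\end{proof}

Every prime space not covered by Proposition~\ref{prop:good} has dimension at
least 11. If $\ell\ge1$, the only possible further factor of the base is
therefore $S^2$. Since $\ell\le\dim\z$, we obtain the following.

\begin{proposition}\label{prop:rest}
Let $\G/\H$ have dimension 13 or 14. Suppose that it is not a product of
presentations and is not covered by Proposition~\ref{prop:good}. Then its base
appears in this list.
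\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|p{12.5cm}}
$\dim$&$\ell$&base\\ \hline
$13$&$0$&$\SU(5)/\Sp(2)\U(1)$, $B_3$, $B_4$, $P(S^4,Q^6)$, $P(S^4,Z^6)$,
 $P(W^5,W^5)$\\
$13$&$1$&$\G_2/\T^2$, $P(\CP^2,W^5)$\\
$13$&$2$&$P(\CP^2,\CP^2)$\\ \hline
$14$&$0$&$\Sp(3)/\Sp(1)\Sp(1)\U(1)$, $P(\CP^2,V^7)$, $P(S^4,V^7)$,
 $P(W^5,Q^6)$, $P(W^5,Z^6)$, $(\Sp(2)\times\Sp(2))/\Delta(\Sp(1)\Sp(1))$\\
$14$&$1$&$\SU(5)/\Sp(2)\U(1)$, $P(S^4,Q^6)$, $P(S^4,Z^6)$, $B_0,\dots,B_4$\\
$14$&$2$&$\G_2/\T^2$
\end{tabular}
\end{center}
\end{proposition}

\section{Existence and non-existence over fibred bases}\label{sec:twostep}

We now treat the entries of Proposition~\ref{prop:rest} whose base has a
fibration with small fibre. All Einstein constants are normalized to $1$.

\subsection{The Einstein equation}
Let $P=P(X_1,X_2)$ have dimension at most 14, with $P\ne P(W^5,W^5)$. If $Z^6$
occurs, we take it to be $X_2$. Then $P$ fibres over $X_1\times X_2$ with fibre
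$\SU(2)$ or, if $X_2=Z^6$, over $X_1\times S^4$ with fibre $\SU(2)\times S^2$.
The isotropy summands are the two horizontal spaces, the adjoint representation
of $\Delta\su(2)$ and, if present, the tangent plane of $S^2$. They are
pairwise inequivalent.

By \cite[9.37]{Bes87} and \eqref{eq:kappa}, the scalar curvature is
\[
d_1U_1+d_2U_2+w-f_1-f_2,\qquad f_i=\kappa_iU_i^2/w .
\]
If $X_2=Z^6$, then $d_2$, $\kappa_2$, $U_2$ refer to $S^4$, and one adds
$v-f_3$, where $f_3=\frac49U_2^2/v$. The curvature of a circle bundle vanishes
on the fibre $\SU(2)$. By \eqref{eq:scal} and Lemma~\ref{lem:circle}, the
Einstein equation for submersion metrics on a circle bundle over $P$ or
$P\times S^2$ is therefore
\begin{equation}\label{eq:E1}
U_i=1+\frac{2(f_i+p_i)}{d_i},\qquad f_iw=\kappa_iU_i^2\quad(i=1,2),\qquad
w+f_1+f_2=3 .
\end{equation}
If $X_2=Z^6$, the equation for $U_2$ is replaced by
\begin{equation}\label{eq:E2}
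U_2=1+\tfrac12(f_2+f_3+p_2),\qquad f_3v=\tfrac49U_2^2,\qquad v+f_3=2+2p_3 .
\end{equation}
A direct factor $S^2$ also receives the index 3, and its Einstein constant must
be $1+p_3$. The Einstein equation on $P$ itself is the case $p=0$. By
\eqref{eq:muH} and \eqref{eq:muZ}, the probability vector $p$ is proportional
to $\mu$, where
\begin{equation}\label{eq:E3}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&\mu_1&\mu_2&\mu_3\\ \hline
B_1&q_1^2U_1^2/4&0&q_0^2(1+p_3)^2/2\\
B_2&q_1^2U_1^2/4&q_2^2U_2^2/4&q_0^2(1+p_3)^2/2\\
B_3&q_1^2U_1^2/4&q_0^2U_2^2/6&0\\
B_4&q_1^2U_1^2/4&q_0^2U_2^2/36&q_0^2v^2/32
\end{array}
\end{equation}
In these four cases $\kappa_1=\kappa_2=\frac12$ and $d_1=4$. We have $d_2=6$
for $B_3$ and $d_2=4$ otherwise.

\begin{definition}\label{def:Sigma}
Let $\Sigma_i$ be the set of classes $q$ for which the system
\eqref{eq:E1}--\eqref{eq:E3} belonging to $B_i$ has a solution with all $f_j$
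positive.
\end{definition}

Thus a circle bundle over $B_i$ has an Einstein submersion metric if and only
if $q\in\Sigma_i$.

\begin{lemma}\label{lem:type}
The circle bundle over $P(\CP^2,W^5)$ is of submersion type. So is every circle
bundle over $B_0,\dots,B_4$, except possibly when $q'=0$, when $q=(1,0)$ over
$B_0$, when $q=(1,\pm1,0)$ over $B_2$, or when $q=(1,\pm1)$ over $B_4$.
\end{lemma}
\begin{proof}
Write $\mathbf k$ for the $k$-dimensional irreducible representation of
$\su(2)$. Apart from the trivial line tangent to the fibre, the summands are
\begin{align*}
P(\CP^2,W^5)&:\ \mathbf2,\ \mathbf5,\ \mathbf3;&
B_0&:\ \mathbf3\otimes\chi_1,\ \mathbf5,\ \chi_0;\\
B_1&:\ \mathbf2\otimes\chi_1,\ \mathbf2\otimes\mathbf2',\ \mathbf3,\ \chi_0;&
B_2&:\ \mathbf2\otimes\chi_1,\ \mathbf2\otimes\chi_2,\ \mathbf3,\ \chi_0;\\
B_3&:\ \mathbf2\otimes\chi_1,\ \mathbf3\otimes\chi_0,\ \mathbf3;&
B_4&:\ \mathbf2\otimes\chi_1,\ \mathbf2\otimes\chi_0,\ \mathbf3,\ 2\chi_0 .
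\end{align*}
A weight vanishes on $\h$ exactly when it is a multiple of $e$. Outside the
listed classes, the summands therefore remain irreducible, non-trivial and
pairwise inequivalent as real $\H$-modules. Now apply Schur's lemma.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
The space $P$ is Einstein if $X_2\ne Z^6$. The circle bundles over
$P(S^4,Q^6)$ and $P(S^4,Z^6)$ are Einstein. The first inclusion in
\eqref{eq:sandwich} holds.
\end{proposition}
\begin{proof}
Given $(f,p)$, define $U_i$, $w$ and $v$ by the linear equations in
\eqref{eq:E1} and \eqref{eq:E2}. The solutions are then the fixed points of
\[
f_i\mapsto\kappa_iU_i^2/w\quad(i=1,2),\qquad f_3\mapsto\tfrac49U_2^2/v,\qquad
p_j\mapsto\mu_j/\textstyle\sum_k\mu_k .
\]
By Brouwer's theorem it suffices to find an invariant compact convex set. In
each set below all $f_j\ge0$ and $w\ge2$.

For $P$ itself take $f_1,f_2\le\frac12$. Then $U_i\le\frac54$ and
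$\kappa_i\le\frac12$, so the images are at most $\frac{25}{64}$.

Now let $|q'|\le\frac18|q_0|$, and let $p$ range over probability vectors.
For $B_1$ and $B_2$ take $f_1,f_2\le\frac12$ and $p_1+p_2\le\frac14$. Then
$U_i^2\le(\frac{11}8)^2<2$, so the images of the $f_i$ are below $\frac12$.
Moreover $(\mu_1+\mu_2)/\mu_3\le\frac1{64}$.

For $B_3$ take $f_1\le0.4$, $f_2\le0.6$, $p_1\le0.1$ and $p_3=0$. Then
$U_1\le\frac54$ and $1\le U_2\le\frac{23}{15}$. The images of $f_1,f_2,p_1$ are
at most $0.391$, $0.588$, $0.037$.

For $B_4$ take $f_1\le0.38$, $f_2\le0.62$, $f_3\le0.34$, $p_1\le0.02$ and
$p_2\le0.18$. Then $U_1\le1.2$, $U_2\le1.57$ and $v\ge3.26$. The images of
$f_1,f_2,f_3$ are at most $0.36$, $0.617$, $0.337$. Those of $p_1$ and $p_2$
are at most $\mu_1/\mu_3\le0.017$ and $\mu_2/(\mu_2+\mu_3)\le0.172$.

Finally, $S^4$ and $\CP^2$ have the same $d$ and $\kappa$. So the circle
bundles over $P(S^4,Q^6)$ and $P(S^4,Z^6)$ lead to the systems for $B_3$ and
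$B_4$ with $q_1=0$.
\end{proof}

\subsection{Non-existence}

\begin{proposition}\label{prop:nonexist}
The spaces $P(X_1,Z^6)$ with $X_1=\CP^2,S^4,W^5$ are not Einstein, and neither
is the circle bundle over $P(\CP^2,W^5)$. The second inclusion in
\eqref{eq:sandwich} holds.
\end{proposition}
\begin{proof}
In any solution $U_i>1$ and $w<3$. Hence $f_i>\frac16$ whenever
$\kappa_i=\frac12$. On $P(X_1,Z^6)$ we have $p=0$, and \eqref{eq:E2} together
with the Cauchy--Schwarz inequality gives the contradiction
\[
f_2=3\sqrt{1-(1-f_3)^2}+(1-f_3)-3\le\sqrt{10}-3<\tfrac16 .
\]

Next let $X_i$ be $\CP^2$ or $S^4$. Then \eqref{eq:E1} gives
\begin{equation}\label{eq:w}
w=\frac{(2+p_i)^2}{8f_i}+\frac{2+p_i}4+\frac{f_i}8 .
\end{equation}
For $i=1$, the inequality of arithmetic and geometric means yields
$w+f_1\ge2+p_1$, that is,
\begin{equation}\label{eq:one}
f_2\le1-p_1 .
\end{equation}
For the circle bundle over $P(\CP^2,W^5)$ we have $p_1=1$, so there is no
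solution. By Lemma~\ref{lem:type} this space is not Einstein.

For $B_3$ and $B_4$, inequality \eqref{eq:one} gives $p_1<\frac56$. Also
$U_2^2=2f_2w<\frac92$ and $v<4$, so $\mu_2+\mu_3\le\frac34q_0^2$. Therefore
$\frac14q_1^2\le\mu_1<5(\mu_2+\mu_3)\le\frac{15}4q_0^2$.

If both $X_i$ have dimension 4, average \eqref{eq:w} over $i=1,2$ to obtain
\[
3=\sum_{i=1}^2\Big(\frac{(2+p_i)^2}{16f_i}+\frac{2+p_i}8+\frac{17f_i}{16}\Big)
\ge\frac{1+\sqrt{17}}8\,(4+p_1+p_2).
\]
Consequently
\begin{equation}\label{eq:two}
p_1+p_2<\tfrac34 .
\end{equation}
For $B_1$ and $B_2$ this gives
$\frac14|q'|^2\le\mu_1+\mu_2<3\mu_3\le6q_0^2$.
\end{proof}

\begin{remark}
The sets $\Sigma_i$ are easily computed by solving for $q$ instead of for the
metric. For $B_1$, start from $f_2$ and put
\[
w=\frac{(2+f_2)^2}{8f_2},\quad f_1=3-w-f_2,\quad U_1=\sqrt{2f_1w},\quad
p_1=2U_1-2-f_1,\quad
\frac{q_1^2}{q_0^2}=\frac{2p_1(2-p_1)^2}{(1-p_1)U_1^2}.
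\]
Every maximal interval of admissible values of $f_2$ ends where $p_1=0$. So
$\Sigma_1=\{|q_1|\le\sigma|q_0|\}$, where $\sigma^2$ is the maximum of the last
expression. Numerically $\sigma\approx1.47$.
\end{remark}

\subsection{Three spaces with simple group}

\begin{proposition}\label{prop:twosummands}
The space $\SU(5)/\Sp(2)\U(1)$ and the circle bundle over it are Einstein. A
circle bundle over $B_0$ with $q'q_0\neq0$ is not Einstein.
\end{proposition}
\begin{proof}
The spaces $\SU(5)/\Sp(2)\U(1)$ and $\SU(4)/\SO(3)\U(1)$ are the fibrations in
the last two columns of the table in Section~\ref{subsec:fibres}. As above, the
Einstein equation becomes
\[
f(5-f)=\kappa\big(1+2(f+p)/d\big)^2,
\]
where $p$ belongs to the horizontal summand. For the first space this is
$8f(5-f)=(4+f+p)^2$. It has the solution $f=(16-4\sqrt7)/9$ for $p=0$, and
$f=\frac53$ for $p=1$.

For the second space it is $96f(5-f)=25(3+f+p)^2$. Since
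$25(3+f)^2-96f(5-f)=(11f-15)^2$, there is no solution with $p>0$. If
$q'q_0\ne0$, then $p>0$ and Lemma~\ref{lem:type} applies.
\end{proof}

\begin{proposition}\label{prop:Sp3}
The space $\Sp(3)/\Sp(1)\Sp(1)\U(1)$ is not Einstein.
\end{proposition}
\begin{proof}
This is an $S^2$-bundle over $\Sp(3)/\Sp(1)^3$ with four inequivalent summands.
The horizontal ones have dimension 4, with $[123]=\frac12$, and the fibre has
$\alpha=\frac12$. Hence, with the first two sums taken cyclically,
\[
\scal=\sum\frac2{x_i}-\sum\frac{x_i}{4x_jx_k}+\frac1z
-\frac z{16}\Big(\frac1{x_1^2}+\frac1{x_2^2}\Big).
\]
Put $t_i^2=x_i/(4x_jx_k)$ with $t_i>0$, so that $1/x_i=4t_jt_k$, and put
$h=zt_3^2$. The Einstein equations are
\begin{align*}
8t_2t_3+t_1^2-t_2^2-t_3^2-2ht_2^2&=4,& 8t_1t_2+t_3^2-t_1^2-t_2^2&=4,\\
8t_1t_3+t_2^2-t_1^2-t_3^2-2ht_1^2&=4,& t_3^2/h+h(t_1^2+t_2^2)&=2 .
\end{align*}
Subtracting the two equations on the left shows that $t_1=t_2$ or
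$4t_3=(1+h)(t_1+t_2)$.

Suppose that $t_1=t_2=t$. The equations on the right give
$4=\frac13(6t^2+t_3^2)+\frac43(t_3^2/h+2ht^2)$. Then
\[
8tt_3=4+t_3^2+2ht^2=2t^2+\tfrac43t_3^2+\tfrac4{3h}t_3^2+\tfrac{14h}3t^2
\ge2\Big(\sqrt{\tfrac83}+\sqrt{\tfrac{56}9}\Big)tt_3>8tt_3,
\]
a contradiction.

In the other case put $S=t_1+t_2$, $R=t_1^2+t_2^2$ and $c=(1+h)^2/16$, so that
$t_3^2=cS^2$. The mean of the left equations and the two right equations give
\[
(1+h-c)S^2-hR=(4+c)S^2-5R=2cS^2/h+2hR .
\]
Eliminating $R/S^2$ yields $3h(3-h+2c)=(5-h)(1+h-c-2c/h)$, which is equivalent
to
\[
h^2(5h^2-19h+19)+(82h^2-57h+10)=0 .
\]
Both quadratics have negative discriminant, so this is impossible.
\end{proof}

\section{Bundles with equivalent isotropy summands}\label{sec:special}

Most of the remaining spaces with equivalent summands are covered by a standard
observation.

\begin{lemma}\label{lem:diagonal}
If $\G_0$ is simple and $\G_0/\K_0$ is Einstein, then
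$(\G_0\times\G_0)/\Delta\K_0$ is Einstein.
\end{lemma}
\begin{proof}
The action $(a,b)\cdot(x,y)=(axb^{-1},by)$ on $\G_0\times\G_0/\K_0$ is
transitive, with isotropy $\Delta\K_0$. It preserves the product of a
biinvariant metric and an invariant Einstein metric with the same constant.
\end{proof}

There is an automorphism of $\su(3)$ that fixes $\su(2)$ pointwise and reverses
the centre of $\u(2)$. So the sign of an entry of $q'$ belonging to $\CP^2$ is
irrelevant. In particular, the bundles over $B_2$ with $q=(1,\pm1,0)$ equal
$(\SU(3)\times\SU(3))/\Delta\U(2)\times S^2$ and are Einstein. The bundles over
$B_4$ with $q=(1,\pm1)$ both equal
\[
N^{14}=(\SU(3)\times\Sp(2))/\Delta\U(2),
\]
to which Lemma~\ref{lem:diagonal} does not apply.

\begin{proposition}\label{prop:N}
The space $N^{14}$ is Einstein.
\end{proposition}
\begin{proof}
\emph{Step 1: the scalar curvature.} Put $Q=\frac23Q_0$, and write
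$\su(3)=\u(2)\oplus\m_1$ and $\spp(2)=2\spp(1)\oplus\m_2$. Let $I_k$ be the
standard basis of $\su(2)\subset\u(2)$, with $[I_1,I_2]=2I_3$. Let $I_k'$ and
$J_k$ be the corresponding bases of the two copies of $\spp(1)$. Let $\zeta$ be
the central element of $\u(2)$ that acts on $\m_1$ as a complex structure. The
$Q$-norm squared is $8$ for $I_k,I_k',J_k$, and $\frac83$ for $\zeta$.

The algebra $\h$ is spanned by the $I_k+I_k'$ and $\zeta+J_1$. An invariant
complement $\mathfrak p$ is spanned by the $I_k$, the $J_k$, $\m_1$ and $\m_2$.
Identify $\m_1$ and $\m_2$ with $\C^2$, isometrically and $\H$-equivariantly.
An invariant metric is given by
\[
|I_k|^2=6/w,\qquad |J_1|^2=2/n,\qquad |J_2|^2=|J_3|^2=8/v,
\]
and a positive Hermitian $2\times2$ matrix on $\m_1\oplus\m_2$. Let the inverse
of this matrix have diagonal entries $a,b$, off-diagonal entry $c$ and
determinant $D=ab-|c|^2$. Conjugation by $\exp(\R J_1)$ rotates $c$, so we may
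compute with $c$ real.

By \cite[7.39]{Bes87}, for an orthonormal basis $(X_i)$ of $\mathfrak p$,
\[
\scal=\tfrac12\sum_i Q_0(X_i,X_i)-\tfrac14\sum_{i,j}|[X_i,X_j]_{\mathfrak p}|^2 .
\]
The first term is $3(a+b)+3w+\frac32v+3n$. The brackets among the $I_k$ and
$J_k$ contribute $-w-2n-v^2/(16n)$. Their brackets with $\m_1\oplus\m_2$
contribute $-\frac{ab}D(w+\frac v2+n)$.

Modulo $\h$ we have $I_k'\equiv-I_k$ and $\zeta\equiv-J_1$. So the components
of the bracket on $\C^2\otimes\R^2$ along $I_k$, $J_1$ and $J_2,J_3$ are
$\frac18$ times a K\"ahler form, tensored with $\diag(1,-1)$, $\diag(-3,1)$ and
$\diag(0,1)$ respectively. They contribute
\[
-\frac{9(a^2+b^2-2c^2)}{32w}-\frac{9a^2+b^2-6c^2}{32n}-\frac{b^2}{4v}.
\]
Up to a constant, $\scal+\log\det g$ therefore equals
\begin{multline*}
\mathcal F=3(a+b)+2w+\tfrac32v+n-\frac{ab}D\Big(w+\frac v2+n\Big)
-\frac{9((a-b)^2+2D)}{32w}\\
-\frac{(3a-b)^2+6D+2v^2}{32n}-\frac{b^2}{4v}-\log(D^4w^3v^2n).
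\end{multline*}
It suffices to find a critical point of $\mathcal F$ with $D<ab$.\smallskip

\emph{Step 2: a critical point.} We use the logarithms $u\in\R^6$ of
$(a,b,D,w,v,n)$ as coordinates, with the maximum norm. Let $u_0$ correspond to
\[
(2.5358,\ 1.9343,\ 4.2545,\ 2.2073,\ 1.9755,\ 1.6374).
\]
All derivatives of $\mathcal F$ at $u_0$ are rational numbers. Substitution
gives $\nabla\mathcal F(u_0)\approx10^{-5}(5.3,-3.6,-7.3,11.3,4.0,3.4)$, of norm
less than $1.2\cdot10^{-4}$. Up to an error of $10^{-3}$ in each entry,
\[
\Hess\mathcal F(u_0)=\left(\begin{array}{rrrrrr}
-3.848&-3.760&5.571&-2.156&-1.139&-0.240\\
-3.760&-2.043&5.571&-2.841&-0.192&-2.307\\
5.571&5.571&-7.143&3.629&1.139&2.375\\
-2.156&-2.841&3.629&0.740&0&0\\
-1.139&-0.192&1.139&0&0.755&0.298\\
-0.240&-2.307&2.375&0&0.298&-1.501
\end{array}\right).
\]
The matrix
\[
L=\frac1{100}\left(\begin{array}{rrrrrr}
60&-3&42&-45&1&63\\
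-3&48&31&21&-29&-29\\
42&31&49&1&-11&22\\
-45&21&1&77&-52&-34\\
1&-29&-11&-52&126&51\\
63&-29&22&-34&51&13
\end{array}\right)
\]
satisfies $\|L\|<3$ and $\|\mathrm{Id}-L\Hess\mathcal F(u_0)\|<\frac14$. In
particular, $L$ is invertible.

Apart from a linear term, $\mathcal F$ is a sum of eighteen terms
$c_\nu\exp\langle\nu,u\rangle$. On the cube $\|u-u_0\|\le10^{-3}$ we have, for
each $i$,
\[
\sum_{j,k}|\partial_i\partial_j\partial_k\mathcal F|
\le\sum_\nu|c_\nu|\exp\langle\nu,u\rangle\,|\nu_i|\,\|\nu\|_1^2<160 .
\]
Indeed, the largest of the six sums belongs to $a$ and is below $149$ at $u_0$,
and each term changes by a factor of at most $\exp(0.004)$ on the cube. By
Taylor's formula, the map $\Psi(u)=u-L\nabla\mathcal F(u)$ satisfies
\[
\|\Psi(u)-u_0\|\le3\cdot1.2\cdot10^{-4}+\tfrac14\cdot10^{-3}
+3\cdot80\cdot10^{-6}<10^{-3}
\]
on the cube. So $\Psi$ has a fixed point there, which is a critical point of
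$\mathcal F$. Finally, $D<4.3<4.8<ab$ throughout the cube.
\end{proof}

\section{Circle bundles over \texorpdfstring{$\G_2/\T^2$}{G2/T}}\label{sec:G2}

The invariant Einstein metrics on $\G_2/\T^2$ were found in \cite{ACS13}. In
the non-K\"ahler ones, one short root space is small. We look for metrics of
the same shape, choosing the short root closest to the Euler class. Almost all
of the curvature of the bundle then lies on this root space, whatever the Euler
class is.

We use the Poincar\'e--Miranda theorem: a continuous map from a box in $\R^k$
to $\R^k$ has a zero if, for every $i$, its $i$-th component has opposite signs
on the $i$-th pair of opposite faces.

\begin{proof}[Proof of Theorem~\ref{thm:G2}]
\emph{Step 1: the equations.} Let $\h=\ker e\subset\t^2$. Choose a short root
$\beta$ at an angle of at most $\pi/6$ from $e$, and a long root $\gamma$
orthogonal to $\beta$. Up to sign, the other roots are
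$\alpha_j=\frac12\gamma+(j-\frac52)\beta$ for $1\le j\le4$. The non-zero
bracket constants are \cite{ACS13}
\[
[\beta12]=[\beta34]=[\gamma14]=[\gamma23]=\tfrac14,\qquad[\beta23]=\tfrac13 .
\]
Let $s,t,x_1,\dots,x_4$ be the coefficients of the metric on the root spaces of
$\beta,\gamma,\alpha_1,\dots,\alpha_4$. Put
\[
y_j=\frac1{x_j},\quad y=\frac14\sum_jy_j,\quad \delta_k=y_{k+1}-y_k,\quad
\Pi=\sum_{k=1}^3\varepsilon_ky_ky_{k+1},\quad \Pi'=\frac{y_1y_4+y_2y_3}{16},
\]
where $\varepsilon_1=\varepsilon_3=\frac1{16}$ and $\varepsilon_2=\frac1{12}$.
With $j'=5-j$, formula \eqref{eq:scal} gives
\begin{align*}
r_\beta&=\frac1s\Big(\frac1{12}-\sum_{k=1}^3
 \frac{\varepsilon_k\delta_k^2}{y_ky_{k+1}}\Big)+s\Pi,\qquad
r_\gamma=\frac1t\Big(\frac14-\frac{(y_4-y_1)^2}{16y_1y_4}
 -\frac{\delta_2^2}{16y_2y_3}\Big)+t\Pi',\\
r_j&=\frac{y_j}2+\sum_{|k-j|=1}\varepsilon_{\min(j,k)}
 \Big(\frac{(y_k-y_j)(x_j+x_k)}s-sy_jy_k\Big)
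 +\frac1{16}\Big(\frac{(y_{j'}-y_j)(x_j+x_{j'})}t-ty_jy_{j'}\Big).
\end{align*}
By Lemma~\ref{lem:circle}, we need a common zero of the six functions
$\phi_\alpha=r_\alpha-1-p_\alpha$, where $p_\alpha$ is proportional to
$\langle e,\alpha\rangle^2/x_\alpha^2$.\smallskip

\emph{Step 2: uniform bounds.} Consider the box
\[
\tfrac1{25}\le s\le\tfrac1{20},\qquad\tfrac14\le t\le\tfrac25,\qquad
2\le y\le\tfrac52,\qquad|\delta_k|\le\delta:=0.15 .
\]
On it $|y_j-y|\le\frac32\delta$, so $1.775\le y_j\le2.725$. The means of
$y_1,y_2$ and of $y_3,y_4$ are within $\delta$ of $y$. The means of $y_1,y_4$
and of $y_2,y_3$ are $y\pm\frac14(\delta_3-\delta_1)$. Consequently
\[
0.65\le\Pi\le1.47,\qquad0.39\le\Pi'\le0.79,\qquad
0.19\le\tfrac1{16}y_1y_2,\ \tfrac1{16}y_3y_4\le0.44 .
\]
Normalize $|e|=|\beta|=1$. Then $\langle e,\beta\rangle^2\ge\frac34$,
$\langle e,\gamma\rangle^2\le\frac34$, $\langle e,\alpha_j\rangle^2\le3$ and
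$\sum_j\langle e,\alpha_j\rangle^2\le5$. Since
$\langle e,\beta\rangle^2/s^2\ge300$, we obtain bounds independent of $e$:
\[
p_\beta>0.85,\qquad p_\gamma<0.04,\qquad p_j<0.07,\qquad
p_1+\dots+p_4<0.111 .
\]

\emph{Step 3: the faces for $s$, $t$ and $y$.} For $s=\frac1{25}$ we have
$r_\beta>2.04$, and for $s=\frac1{20}$ we have $r_\beta<1.75$. So $\phi_\beta$
has opposite signs on these faces. For $t=\frac14$ we have $r_\gamma>1.07$, and
for $t=\frac25$ we have $r_\gamma<0.95$. So the same holds for $\phi_\gamma$.
The sum
\[
\phi:=\phi_1+\dots+\phi_4=2y-4-2s\Pi-2t\Pi'-(p_1+\dots+p_4)
\]
is negative for $y=2$. For $y=\frac52$ it is at least
$1-0.147-0.632-0.111>0$.\smallskip

\emph{Step 4: the faces for $\delta_k$.} Put
$E_k=\phi_1+\dots+\phi_k-\frac k4\phi$ for $k=1,2,3$. On the box,
\[
S_1:=\frac{x_1+x_2}{16s}\ge0.94,\quad S_2:=\frac{x_2+x_3}{12s}\ge1.29,\quad
A:=\frac{x_1+x_4}{16t}\in[0.12,0.29],\quad A':=\frac{x_2+x_3}{16t}\ge0.12 .
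\]
We have
\begin{align*}
E_1&=(S_1+A-\tfrac38)\delta_1+(A-\tfrac14)\delta_2+(A-\tfrac18)\delta_3+R_1,\\
R_1&=s\big(\tfrac12\Pi-\tfrac1{16}y_1y_2\big)-\tfrac t{32}(y_1y_4-y_2y_3)
 +\big(\tfrac14(p_1+\dots+p_4)-p_1\big).
\end{align*}
Note that $y_1y_4-y_2y_3=\delta_3y_2-\delta_1y_4$. The three terms of $R_1$
thus lie in $[-0.006,0.028]$, $[-0.011,0.011]$ and $[-0.053,0.028]$, so
$|R_1|\le0.07$. For $\delta_1=\pm\delta$ it follows that
\[
\pm E_1\ge\big(S_1+A-\tfrac38-|A-\tfrac14|-|A-\tfrac18|\big)\delta-0.07
\ge0.55\,\delta-0.07>0 .
\]
The box and all bounds are symmetric under $j\mapsto5-j$. Hence also
$\pm E_3>0$ for $\delta_3=\pm\delta$. Finally,
\begin{align*}
E_2&=(S_2+A+A'-\tfrac12)\delta_2+(A-\tfrac14)(\delta_1+\delta_3)+R_2,\\
R_2&=-\tfrac s{16}(y_1y_2-y_3y_4)-\tfrac12(p_1+p_2-p_3-p_4),
\end{align*}
and $|R_2|\le0.07$. So $\pm E_2\ge0.77\,\delta-0.07>0$ for
$\delta_2=\pm\delta$.

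By the Poincar\'e--Miranda theorem, $(\phi_\beta,\phi_\gamma,\phi,E_1,E_2,E_3)$
has a zero in the box. All six functions $\phi_\alpha$ vanish there.
\end{proof}

\section{The classification}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:13} and~\ref{thm:14}]
Suppose first that $\G/\H$ is a product of two presentations. If both have
dimension at most 11, then both are Einstein by \cite{BK06}, and so is the
product. Otherwise $\G/\H=M^{12}\times\SU(2)/\U(1)$. The group $\U(1)$ acts
non-trivially only on the second factor, so every invariant metric is a
product. Thus $\G/\H$ is Einstein if and only if $M^{12}$ is.

By Proposition~\ref{prop:good}, it remains to go through the list in
Proposition~\ref{prop:rest}.\smallskip

\emph{Dimension 13.} The space $\SU(5)/\Sp(2)\U(1)$ is Einstein by
Proposition~\ref{prop:twosummands}, and $B_3$ and $P(S^4,Q^6)$ are Einstein by
Proposition~\ref{prop:exist}. Lemma~\ref{lem:diagonal} covers $P(W^5,W^5)$ and
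the $\T^2$-bundle $(\SU(3)\times\SU(3))/\Delta\SU(2)$ over $P(\CP^2,\CP^2)$.
Theorem~\ref{thm:G2} covers the circle bundles over $\G_2/\T^2$. The three
remaining spaces are not Einstein, by Proposition~\ref{prop:nonexist}.\smallskip

\emph{Dimension 14.} Let $\ell=0$. The two spaces in Theorem~\ref{thm:14}(2)
are not Einstein, by Propositions~\ref{prop:Sp3} and~\ref{prop:nonexist}. The
other four are Einstein, by Proposition~\ref{prop:exist} and
Lemma~\ref{lem:diagonal}. For $\ell=2$ the space is the group $\G_2$, whose
biinvariant metric is Einstein.

Let $\ell=1$. The bundles over $\SU(5)/\Sp(2)\U(1)$, $P(S^4,Q^6)$ and
$P(S^4,Z^6)$ are Einstein, by Propositions~\ref{prop:twosummands}
and~\ref{prop:exist}. A bundle over $B_0$ is a product if $q'q_0=0$, and
otherwise it is not Einstein, by Proposition~\ref{prop:twosummands}.

Finally, consider a bundle over $B_i$ with $1\le i\le4$. It is Einstein if
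$q\in\Sigma_i$, which includes the case $q'=0$. It is also Einstein for the
classes excluded in Theorem~\ref{thm:14}(4), by Section~\ref{sec:special}. For
every other class it is of submersion type by Lemma~\ref{lem:type}, and it has
no Einstein submersion metric because $q\notin\Sigma_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
A family has more than one member only if $1\le\ell<\dim\z$. For $n\le13$ the
base then has dimension at most 12. By Lemma~\ref{lem:primes}, either
Proposition~\ref{prop:good} applies, or $\ell=1$ and the base is $\G_2/\T^2$ or
$P(\CP^2,\CP^2)$. In the first two cases all members are Einstein. In the last
case $p_1+p_2=1$, which contradicts \eqref{eq:two}. So no member of submersion
type is Einstein, as already shown in \cite{BK06}. The statement in dimension
14 follows from \eqref{eq:sandwich} and Lemma~\ref{lem:type}.
\end{proof}

\end{document}
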